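\documentclass[aps,pra,twocolumn,10pt]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\Lz}{\hat{L}_z}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\rcm}{r_{\mathrm{cm}}}
\newcommand{\tcell}[2]{\parbox[t]{#1}{\raggedright #2\strut}}

\begin{document}

\title{Attractive two-dimensional condensates in rotating power-law traps:\\
the exact off-axis threshold and a tricritical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An attractive two-dimensional condensate in a trap $V=r^s/s$, $s>2$, moves off the axis when
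it is rotated fast enough. Le and Nguyen recently placed this transition at the dipole
frequency $\omega_1$, using local stability, a Townes trial state, and numerics for $s=3,4$.
We determine the transition for the global minimizers of the Gross--Pitaevskii energy, at
every sufficiently small relative distance $\delta$ from collapse. Its nature changes at a
single tricritical exponent $s_*$, and we prove that $9<s_*<9.6$. For $2<s<s_*$ the critical
rotation frequency equals $\omega_1$ exactly, and the transition is continuous; across it the
ground state is unique up to phase and rotation, and the trial threshold is correct up to a
relative error $O(\delta)$. For $s>s_*$ the dipole criterion fails. The ground state jumps
off the axis by a distance comparable to its width while the centered cloud is still locally
stable, at a fraction of $\omega_1$ whose limit at collapse is $O(s^{-1/2})$ for large $s$.
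The proof reduces the problem to one variable and uses the fact, established here, that the
Townes profile is a positive superposition of Gaussians. It needs no numerical input.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The steepness of the trap that holds a Bose--Einstein condensate can be chosen in the
laboratory, from a quartic correction~\cite{Bretin2004} to the walls of an optical
box~\cite{Gaunt2013,Navon2021}. Planar gases can also be tuned to the attraction at which
they form a Townes soliton and are about to collapse~\cite{Bakkali2021,ChenHung2021}. When
such a gas is rotated in a trap $V=r^s/s$ with $s>2$, it does not nucleate a vortex. It moves
away from the axis and orbits it. We ask at which rotation frequency $\Omega$ the ground
state does so, and whether it moves gradually or jumps.

Two effects compete. A cloud of fixed width feels a restoring force that grows faster than
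its displacement, which favors a gradual departure. Near collapse, however, the kinetic and
contact energies almost cancel, and changing the width costs little. A displaced cloud can
shrink and pull its tail out of the steep part of the trap, which favors a jump. We show
that the first effect wins below one value of $s$ and the second above it.

\emph{What is known.} That attractive bosons take up angular momentum through their center
of mass goes back to Ref.~\cite{Wilkin1998}. Orbiting states in anharmonic traps were found
variationally and numerically in Refs.~\cite{Lundh2004,Kavoulakis2004,Collin2006}, and
recently for a hard wall~\cite{Perrin2026}. On the rigorous side, minimizers of the
Gross--Pitaevskii (GP) energy concentrate on the Townes profile near
collapse~\cite{GuoSeiringer2014} and are then unique in homogeneous traps at
rest~\cite{GuoLinWei2017}. Subcritical rotation of a harmonic trap does not change
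them~\cite{LNR2018,GuoLuoYang2020}. For increasing radial traps and almost every
attractive coupling, Guo, Luo, and Peng showed that the ground state is unaffected by
sufficiently slow rotation, without locating the end of this range~\cite{GuoLuoPeng}. When
the rotating-frame potential has a ring minimum of unit radius, the cloud concentrates at a
point of the ring~\cite{GuoLiLuo}. For that ring and $\Omega\to\infty$, Correggi, Guo, and
Luo found the asymptotic coupling at which a giant vortex loses its
symmetry~\cite{CorreggiGuoLuo}. None of these theorems covers the departure from the axis,
where the ring radius is comparable to the width of the cloud.

The closest work is that of Le and Nguyen~\cite{LeNguyen}, who consider $s\le4$. They
identify the departure with the instability of the centered state at its dipole frequency
$\omega_1$. Within a family of boosted Townes profiles they obtain the threshold in closed
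form and show that the transition is continuous for $s=4$. Their Bogoliubov computation
matches the quartic formula to $3\%$. Local stability and trial states cannot exclude a
displaced state of lower energy at $\Omega<\omega_1$, so the threshold and the order of the
transition of the true ground state remained unproved.

\emph{This work.} We treat the full GP functional near collapse for every $s>2$.
(a)~\emph{The exact threshold.} For $2<s<s_*$, which includes the superquadratic traps of
Ref.~\cite{LeNguyen}, the centered state is a global minimizer if and only if
$\Omega\le\omega_1$. This holds at finite distance from collapse, with no error term. The
transition is continuous, and we give its amplitude.
(b)~\emph{Failure in steep traps.} For $s>s_*$ the transition is of first order and occurs
strictly below $\omega_1$, by a factor that becomes arbitrarily large with $s$.
(c)~\emph{The tricritical exponent.} The number $s_*$ is the only root of an equation
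between three moments of the Townes profile, and $9<s_*<9.6$.

The dipole criterion, the boosted trial family, and the leading-order formula for $\omega_1$
are taken from Ref.~\cite{LeNguyen}. Our reduction is of the Lyapunov--Schmidt type used for
concentrating states since Ref.~\cite{FloerWeinstein}. \Cref{sec:model} fixes the model.
\Cref{sec:theory} states the theorem and analyzes the limiting problem, \cref{sec:rot}
transfers the analysis to the GP functional, and \cref{sec:exp} discusses consequences and
limitations. \Cref{tab:laws} compares the results with earlier ones.

\section{Model and methods}
\label{sec:model}

\subsection{Gross--Pitaevskii model}
We use the units of Ref.~\cite{LeNguyen}. A ground state is a global minimizer of
\begin{equation}
  E[\psi]=\int_{\R^2}\Big[\half|\nabla\psi|^2+V|\psi|^2+\frac g2|\psi|^4
  -\Omega\,\psi^*\Lz\psi\Big]\dd\x
  \label{eq:E}
\end{equation}
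among all $\psi\in H^1(\R^2;\mathbb C)$ with $\|\psi\|_2=1$ and $\int V|\psi|^2<\infty$. Here
$V=r^s/s$, $s>2$, $\Omega\ge0$, and $\Lz=-i\partial_\theta$. Brackets $\avg{\cdot}$ denote
expectation values, and $\rcm=|\avg{\x}|$.

The Townes profile $Q$ is the positive radial $H^1$ solution of $-\nabla^2Q+Q=Q^3$. Put
\begin{equation}
  q=\frac{Q}{\|Q\|_2},\quad g_*=\half\|Q\|_2^2,\quad m_k=\int_{\R^2}r^kq^2\,\dd\x ,
\end{equation}
where $k>-2$. We write the coupling as $g=-g_*(1-\delta)$ with $0<\delta<1$. Ground states
then exist for every $\Omega$~\cite{LNR2018,GuoLuoPeng}. Their natural width is
\begin{equation}
  \ell_*=(\delta/m_s)^{1/(s+2)} .
\end{equation}

Let $\psi_0$ be the positive radial ground state at $\Omega=0$, which is unique for small
$\delta$~\cite{GuoLinWei2017}, and let $\mu$ be its chemical potential. It is stationary for
every $\Omega$. For a perturbation $\alpha(r)\cos m\theta+i\beta(r)\sin m\theta$, $m\ge1$,
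the second variation of $E$ at fixed norm is proportional to
\begin{equation}
  \avg{\alpha,L_+^{(m)}\alpha}+\avg{\beta,L_-^{(m)}\beta}-2m\Omega\avg{\alpha,\beta},
  \label{eq:hess}
\end{equation}
where $L_\pm^{(m)}$ is the restriction of $-\half\nabla^2+V-\mu+(2\pm1)g\psi_0^2$ to angular
momentum $m$. If $L_\pm^{(1)}>0$, the dipole frequency $\omega_1$ is the square root of the
lowest eigenvalue of $L_-^{(1)}L_+^{(1)}$. Equivalently, it is the largest $\Omega$ for which
\cref{eq:hess} with $m=1$ is nonnegative.

\subsection{Analytical methods}
We rely on the following published facts.

\emph{(F1) The Townes profile.} $Q$ is unique~\cite{Kwong1989}, is decreasing, and behaves as
a multiple of $r^{-1/2}e^{-r}$ at infinity. It satisfies
$\|\nabla q\|_2^2=g_*\|q\|_4^4=1$. For $\|u\|_2=1$,
\begin{equation}
  \cE_0[u]\equiv\half\|\nabla u\|_2^2-\half g_*\|u\|_4^4\ge0 ,
  \label{eq:GN}
\end{equation}
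with equality only for $q$, up to phase, translation, and dilation~\cite{Weinstein1983}.

\emph{(F2) Nondegeneracy.} The operators $\mathcal L_\pm=-\nabla^2+1-(2\pm1)Q^2$ have the
kernels $\mathrm{span}\{\partial_1q,\partial_2q\}$ and $\mathrm{span}\{q\}$,
respectively~\cite{Weinstein1985,Kwong1989}. Let $\tilde q=q+\y\cdot\nabla q$, and let $\cN$
be the orthogonal complement of
\begin{equation}
  q,\quad iq,\quad \partial_1q,\quad \partial_2q,\quad \tilde q
  \label{eq:modes}
\end{equation}
for the scalar product $\mathrm{Re}\int f_1^*f_2$. These five functions are mutually
orthogonal. For $w=a+ib\in\cN$,
\begin{equation}
  \avg{a,\mathcal L_+a}+\avg{b,\mathcal L_-b}\ge c\,\|w\|_{H^1}^2 .
  \label{eq:coerc}
\end{equation}
Indeed, the left side is the second variation of \cref{eq:GN}, so it is nonnegative for
$a\perp q$. It vanishes only if $\mathcal L_+a\propto q$ and $b\propto q$. Since
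$\mathcal L_+\tilde q=-2q$, this forces $w=0$ in $\cN$. The gap follows because $Q^2$ defines
a compact form on $H^1$.

\emph{(F3) Radial compactness.} Bounded sets of radial functions in $H^1(\R^2)$ are
precompact in $L^4$, and $H^1$ convergence of radial functions implies pointwise convergence
for $r>0$~\cite{Strauss1977}.

\emph{(F4) Magnetic bounds.} If $\mathbf A$ generates a constant field of strength $B_0$,
then $\|(-i\nabla-\mathbf A)u\|_2^2$ is at least $\|\nabla|u|\|_2^2$~\cite{LiebLoss} and at
least $B_0\|u\|_2^2$, the lowest Landau level.

\emph{(F5) Laplace transforms.} A finite pointwise limit on $(0,\infty)$ of Laplace
transforms of positive measures on $[0,\infty)$ is again such a transform~\cite{Schilling}.

Below, $c$ and $C$ in estimates are positive constants independent of $\delta$.

\section{Scaling structure}
\label{sec:theory}

\subsection{One function of the displacement}
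Measure lengths in units of $\ell_*$ and set
\begin{equation}
  \Omega=\nu\,\ell_*^{(s-2)/2},\qquad \eta=\ell_*^{s+2}=\delta/m_s .
  \label{eq:nu}
\end{equation}
An optimally boosted Townes profile of width $\lambda$ and center $\X$ has the energy
$\ell_*^s[F(\lambda,t)-\half\nu^2t]$~\cite{LeNguyen}, where $t=|\X|^2$ and
\begin{equation}
  F=\frac{m_s}{2\lambda^2}+U,\qquad
  U(\lambda,t)=\int V(\X+\lambda\y)\,q(\y)^2\,\dd\y .
  \label{eq:F}
\end{equation}
The function $U$ is smooth and radial in $\X$, hence smooth in $t\ge0$. Since $V$ is convex,
$\partial_\lambda^2F\ge3m_s/\lambda^4$. Therefore
\begin{equation}
  G(t)=\min_{\lambda>0}F(\lambda,t)
\end{equation}
is smooth, and $G(t)\ge t^{s/2}/s$ by Jensen's inequality.

For small $t$, the identities $\nabla^2V=sr^{s-2}$ and $\nabla^4V=s(s-2)^2r^{s-4}$ give
\begin{align}
  U={}&\frac{m_s}{s}\lambda^s+\frac s4m_{s-2}\lambda^{s-2}\,t\nonumber\\
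  &+\frac{s(s-2)^2}{64}m_{s-4}\lambda^{s-4}\,t^2+O(t^3).
\end{align}
At $t=0$ the optimal width is $\lambda=1$, where $\partial_\lambda^2F=(s+2)m_s$. From
$G''=\partial_t^2F-(\partial_t\partial_\lambda F)^2/\partial_\lambda^2F$ we obtain
\begin{align}
  G'(0)&=\frac s4\,m_{s-2},\nonumber\\
  G''(0)&=\frac{s(s-2)^2}{32}\,m_{s-4}\Big[1-\frac1{R(s)}\Big],
  \label{eq:G2}
\end{align}
with
\begin{equation}
  R(s)=\frac{s+2}{2s}\,\frac{m_s\,m_{s-4}}{m_{s-2}^2}.
  \label{eq:R}
\end{equation}
The two terms in the bracket of \cref{eq:G2} are the stiffening of the trap and the
shrinking of the cloud. We also define
\begin{equation}
  \kappa_s=\inf_{t>0}\frac{G(t)-G(0)}{t\,G'(0)}\le1 .
  \label{eq:kappa}
\end{equation}

\emph{Theorem.} The equation $R(s)=1$ has exactly one root $s_*$ in $(2,\infty)$, and
$9<s_*<9.6$. Fix $s>2$ and $B>1$. There is $\delta_0=\delta_0(s,B)>0$ such that for each
$0<\delta<\delta_0$ there is a frequency $\Omega_c\in(0,\omega_1]$ with the following
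properties.

(i) For $0\le\Omega<\Omega_c$ the only ground state, up to phase, is $\psi_0$. For every
$\Omega>\Omega_c$ no ground state has a rotationally symmetric density.

(ii) The two frequencies satisfy
\begin{align}
  \omega_1^2&=\frac s2\,m_{s-2}\,\ell_*^{s-2}\,[1+O(\delta)],\label{eq:w1}\\
  \Omega_c^2&=\kappa_s\,\omega_1^2\,[1+O(\delta)].\label{eq:Oc}
\end{align}

(iii) If $s<s_*$, then $\Omega_c=\omega_1$ exactly. For $\Omega\le B\omega_1$ the ground
state is unique up to phase and rotation and can be chosen continuous in $\Omega$. For
$\omega_1\le\Omega\le B\omega_1$,
\begin{equation}
  \rcm^2=\frac{\ell_*^{4-s}(\Omega^2-\omega_1^2)}{2G''(0)}
  \Big[1+O(\delta)+O\Big(\frac{\Omega}{\omega_1}-1\Big)\Big].
  \label{eq:sqrt}
\end{equation}

(iv) If $s>s_*$, then $\kappa_s<1$ and $\Omega_c<\omega_1$. At $\Omega_c$ both $\psi_0$ and a
displaced state are ground states. For $\Omega\le B\omega_1$ every ground state that is not a
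multiple of $\psi_0$ has $\rcm\ge c\,\ell_*$. For $\Omega_c<\Omega<\omega_1$ the state
$\psi_0$ is a local, but not a global, minimizer. Moreover, $s\kappa_s$ is bounded as
$s\to\infty$.

(v) Displaced ground states with $\Omega\le B\omega_1$ have
$\avg{\Lz}=\Omega\rcm^2[1+O(\delta^{1/2})]$.

\smallskip
The rest of this section shows that $G''>0$ on all of $[0,\infty)$ exactly when $s<s_*$.

\begin{table*}[t]
\caption{The off-axis transition near collapse: earlier status and the statements proved
here for small $\delta$.}
\label{tab:laws}
\begin{ruledtabular}
\begin{tabular}{lll}
Question & Ref.~\cite{LeNguyen} ($s\le4$) & This work ($s>2$)\\ \hline
\tcell{3.6cm}{Threshold} & \tcell{5.8cm}{local instability at $\omega_1$; higher modes checked numerically} & \tcell{6.8cm}{global threshold: $\Omega_c=\omega_1$ for $s<s_*$, $\Omega_c<\omega_1$ for $s>s_*$}\\
\tcell{3.6cm}{Closed form for $\omega_1$} & \tcell{5.8cm}{trial value, compared with numerics} & \tcell{6.8cm}{relative error $O(\delta)$}\\
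\tcell{3.6cm}{Order of the transition} & \tcell{5.8cm}{continuous in the trial family for $s=4$} & \tcell{6.8cm}{continuous for $s<s_*$, first order for $s>s_*$; $9<s_*<9.6$}\\
\tcell{3.6cm}{Displaced ground state} & \tcell{5.8cm}{lowest state found numerically} & \tcell{6.8cm}{unique up to symmetry for $s<s_*$, $\Omega\le B\omega_1$}\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{The Townes density as a Gaussian mixture}

\emph{Proposition 1.} There is a probability measure $\rho$ on $(0,\infty)$ such that
\begin{equation}
  q(r)^2=\int_0^\infty\frac{e^{-r^2/\tau}}{\pi\tau}\,\dd\rho(\tau).
  \label{eq:mix}
\end{equation}
In particular, $m_{2p}=\Gamma(1+p)\int\tau^p\,\dd\rho$ for $p>-1$.

\emph{Proof.} Let $\mathcal C$ be the cone of functions $\int e^{-ar^2}\dd\varpi(a)$ with
$\varpi$ a positive measure on $[0,\infty)$. It is closed under products. It is also closed
under $(1-\nabla^2)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\nabla^2}\dd\tau$, because the heat
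flow maps Gaussians to Gaussians. We reach $Q$ by a normalized iteration in the spirit of
Petviashvili~\cite{Petviashvili}. Take a Gaussian $f_0$ with $\|f_0\|_{H^1}=1$ and set
\begin{equation}
  f_{n+1}=c_n^{-1}(1-\nabla^2)^{-1}f_n^3 ,
\end{equation}
where $c_n>0$ makes $\|f_{n+1}\|_{H^1}=1$. All $f_n$ lie in $\mathcal C$. By the
Cauchy--Schwarz and H\"older inequalities,
\begin{align}
  \|f_n\|_4^4&=c_n\avg{f_{n+1},f_n}_{H^1}\le c_n\nonumber\\
  &=\int f_n^3f_{n+1}\le\|f_n\|_4^3\,\|f_{n+1}\|_4 .
\end{align}
Hence $\|f_n\|_4$ increases to a finite limit $\gamma>0$, $c_n\to\gamma^4$, and
$\|f_{n+1}-f_n\|_{H^1}\to0$. By (F3) a subsequence converges in $L^4$ to some $f\neq0$. Along
it $f_{n+1}\to\gamma^{-4}(1-\nabla^2)^{-1}f^3$ in $H^1$, and this limit must equal $f$. Thus
$\gamma^{-2}f$ is a positive radial solution of the Townes equation, and it equals $Q$ by
(F1). By (F3) and (F5), $Q\in\mathcal C$, so $q^2\in\mathcal C$. Its measure has no atom at
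$a=0$ because $q$ decays. The substitution $\tau=1/a$ and the normalization of $q$ give
\cref{eq:mix}. $\square$

\subsection{Convexity at every displacement}

\emph{Proposition 2.} $G'>0$ on $[0,\infty)$ for every $s>2$. Moreover, $G''>0$ on
$[0,\infty)$ if $2<s<6$, and also if $4<s\le12$ and $R(s)>1$.

\emph{Proof.} In the variable $\sigma=\lambda^{-2}$ the first term of $F$ is linear. With
$D=\half\lambda\partial_\lambda=-\sigma\partial_\sigma$, the Hessian of $F$ in $(t,\sigma)$ is
therefore congruent to
\begin{equation}
  H[U]=\begin{pmatrix}\partial_t^2U&D\partial_tU\\ D\partial_tU&D(D+1)U\end{pmatrix}.
  \label{eq:H}
\end{equation}
At the optimal width, $H_{22}=\lambda^2\partial_\lambda^2F/4>0$ and $G''=\det H/H_{22}$.

The matrix $H[U]$ is linear in the density $q^2$, so we can treat one Gaussian at a time.
Define
\begin{equation}
  f_{\beta,n}(\tau,t)=\tau^\beta\,{}_1F_1(-\beta;n;-t/\tau).
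  \label{eq:fdef}
\end{equation}
The average of $|\X+\y|^s$ over the Gaussian in \cref{eq:mix} is the Rice moment
$\Gamma(1+b)f_{b,1}(\tau,t)$ with $b=s/2$. Hence
\begin{align}
  U&=\frac{\Gamma(1+b)}s\int f_{b,1}(\lambda^2\tau,t)\,\dd\rho(\tau),\label{eq:Umix}\\
  \partial_tU&=\frac{\Gamma(1+b)}2\int f_{b-1,2}(\lambda^2\tau,t)\,\dd\rho(\tau).
  \label{eq:Utmix}
\end{align}
On $f_{\beta,n}$ the operator $D$ acts as $\tau\partial_\tau$. Differentiation under the
integral is allowed for $k<b+1$ derivatives in $t$, because
$|D^j\partial_t^kf_{b,1}|\le C(\tau+t)^{b-k}$ and $\rho$ has all moments of order $p>-1$.

\Cref{app:gauss} shows that $f_{b-1,2}>0$, which gives $G'=\partial_tU>0$. It also shows
that
\begin{equation}
  H[f_{\beta,n}]\ge0\qquad\text{for }1<\beta\le2n+1,
  \label{eq:Hpos}
\end{equation}
with positive definiteness if $\beta<2n+1$. For $2<s<6$ we apply this to \cref{eq:Umix} with
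$n=1$ and find $H[U]>0$. For $4<s\le12$ we apply it to \cref{eq:Utmix} with $n=2$ and find
$\partial_tH[U]=H[\partial_tU]\ge0$. Thus $H[U](\lambda,t)\ge H[U](\lambda,0)$. By
homogeneity the last matrix is congruent to $H[U](1,0)$, which is positive definite when
$G''(0)>0$, i.e., when $R(s)>1$. $\square$

\subsection{The tricritical exponent}

\emph{Proposition 3.} There is $s_*\in(9,9.6)$ such that $R>1$ on $(2,s_*)$ and $R<1$ on
$(s_*,\infty)$.

\emph{Proof.} Put $n_k=\int r^kQ^2q^2\,\dd\x$ and $T_k=\int r^k|\nabla q|^2\,\dd\x$. For
$k>0$, multiply $(rQ')'=r(Q-Q^3)$ by $r^kQ$ and by $r^{k+1}Q'$, and integrate over $r$:
\begin{align}
  \half k^2m_{k-2}-T_k&=m_k-n_k,\nonumber\\
  kT_k&=(k+2)(m_k-\half n_k).
\end{align}
Eliminating $T_k$ gives $4(k+1)m_k=k^3m_{k-2}+(3k+2)n_k$, or
\begin{equation}
  \frac{m_k}{m_{k-2}}=\frac{k^3(1+\eps_k)}{4(k+1)},\qquad
  \eps_k=\frac{(3k+2)\,n_k}{k^3\,m_{k-2}}>0 .
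  \label{eq:rec}
\end{equation}
Therefore
\begin{equation}
  R=R_0\,\frac{1+\eps_s}{1+\eps_{s-2}},\qquad
  R_0=\frac{s^2(s-1)(s+2)}{2(s+1)(s-2)^3}.
  \label{eq:R0}
\end{equation}

The mixture bounds $\eps_k$. Insert \cref{eq:mix} twice in $n_k$, then use
$\tau+\tau'\ge2\sqrt{\tau\tau'}$ and the Cauchy--Schwarz inequality:
\begin{align}
  n_k&=\frac{\|Q\|_2^2}{\pi}\,\Gamma(1+\tfrac k2)
  \iint\frac{(\tau\tau')^{k/2}\,\dd\rho(\tau)\,\dd\rho(\tau')}{(\tau+\tau')^{1+k/2}}\nonumber\\
  &\le\frac{\|Q\|_2^2}{\pi}\,\frac{\Gamma(1+\frac k2)}{2^{1+k/2}}
  \Big(\int\tau^{(k-2)/4}\dd\rho\Big)^2\nonumber\\
  &\le\frac{\|Q\|_2^2}{4\pi}\,k\,2^{-k/2}\,m_{k-2}.
\end{align}
The test function $f=\operatorname{sech}r$ has $\|f\|_2^2=2\pi\ln2$,
$\|\nabla f\|_2^2=\pi(2\ln2+1)/3$, and $\|f\|_4^4=\pi(4\ln2-1)/3$. So \cref{eq:GN} yields
\begin{equation}
  \frac{\|Q\|_2^2}{4\pi}\le\frac{(2\ln2+1)\ln2}{4\ln2-1}<0.934 ,
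\end{equation}
and
\begin{equation}
  0<\eps_k\le\bar\eps_k\equiv0.934\,\frac{3k+2}{k^2}\,2^{-k/2}.
  \label{eq:epsbar}
\end{equation}

For $2<s<6$, Proposition~2 and \cref{eq:G2} already give $R>1$. \Cref{app:moments} deduces
from \cref{eq:rec,eq:R0,eq:epsbar} that $R>1$ on $[6,9]$, that $R<1$ on $[9.6,\infty)$, and
that $R'<0$ on $[9,9.6]$. $\square$

Since $s_*<12$, Propositions~2 and~3 together give
\begin{align}
  &G''(t)>0\ \text{ for all }t\ge0&&(2<s<s_*),\nonumber\\
  &G''(0)<0&&(s>s_*).
  \label{eq:dich}
\end{align}

\section{Rotating condensates}
\label{sec:rot}

Convergence of the GP energy to the trial energy would locate the transition only
approximately. To identify it exactly we control two derivatives with respect to $t$, that
is, four derivatives with respect to the displacement.

\subsection{Reduction to one variable}
For $\psi(\x)=\ell_*^{-1}\phi(\x/\ell_*)$ we have $\ell_*^2E[\psi]=\cE[\phi]$, where
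\begin{equation}
  \cE[\phi]=\cE_0[\phi]+\eta\Big(\frac{m_sg_*}2\|\phi\|_4^4+\avg V\Big)
  -\sqrt\eta\,\nu\avg{\Lz}.
\end{equation}
With $\mathbf A=\sqrt\eta\,\nu\,\hat{\mathbf z}\times\x$ and
$K=\|(-i\nabla-\mathbf A)\phi\|_2^2$ this reads
\begin{align}
  \cE[\phi]={}&\frac{1-\delta}2\big(K-g_*\|\phi\|_4^4\big)\nonumber\\
  &+\eta\Big[\frac{m_s}2K+\avg{V-\half\nu^2r^2}\Big].
  \label{eq:mag}
\end{align}
The first term is nonnegative by (F1) and (F4).

\emph{Proposition 4.} Fix $\bar\nu>0$ and then any sufficiently large $T$. For small $\eta$
there are normalized states $\phi_{t,\nu}$, continuous in
$(t,\nu)\in[0,T]\times[0,\bar\nu]$, with energies $\cE[\phi_{t,\nu}]=\eta\,\cG(t,\nu)$ and the
following properties.

(i) On this rectangle,
\begin{equation}
  \big\|\cG-[G(t)-\half\nu^2t]\big\|_{C^2}\le C\eta .
  \label{eq:C2}
\end{equation}

(ii) Up to phase and rotation, the ground states are exactly the $\phi_{t,\nu}$ for which $t$
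minimizes $\cG(\cdot,\nu)$.

(iii) $\phi_{0,\nu}$ is the rescaled $\psi_0$ for every $\nu$.

(iv) In the state $\phi_{t,\nu}$, $|\avg\x|^2=t[1+O(\eta)]$ and
$\avg{\Lz}=t[\sqrt\eta\,\nu+O(\eta)]$.

\emph{Proof. Step 1: coordinates.} Let $z=(\X,\lambda,\nu)$ range over the compact set $Z$
given by $|\X|^2\le T$, $\Lambda^{-1}\le\lambda\le\Lambda$, and $0\le\nu\le\bar\nu$. The
constant $\Lambda$ is chosen large after $T$. With
$\mathbf p=\sqrt\eta\,\nu\,\hat{\mathbf z}\times\X$ define
\begin{align}
  (\cT_zu)(\x)&=\frac{e^{i\mathbf p\cdot\x}}{\lambda}\,u\Big(\frac{\x-\X}\lambda\Big),\nonumber\\
  u&=\big(1-\|w\|_2^2\big)^{1/2}q+w,\qquad w\in\cN .
  \label{eq:chart}
\end{align}
Let $\mathbf P$ and $\mathbf Y$ be the mean momentum and position of $u$. Since $\Lz q=0$,
the angular momentum of $\cT_zu$ is
\begin{equation}
  \avg{w,\Lz w}+\lambda^{-1}\X\times\mathbf P+(\X+\lambda\mathbf Y)\times\mathbf p ,
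  \label{eq:L}
\end{equation}
where $\times$ now denotes the planar cross product. The term with $\mathbf P$ cancels in
the energy against the cross term $\lambda^{-1}\mathbf p\cdot\mathbf P$ of the kinetic
energy. Hence $J(z,w)\equiv\cE[\cT_zu]$ is exactly
\begin{align}
  J={}&\frac{\cE_0[u]}{\lambda^2}-\sqrt\eta\,\nu\avg{w,\Lz w}
  +\eta\Big\{\frac{m_sg_*}{2\lambda^2}\|u\|_4^4-\frac{\nu^2}2|\X|^2\nonumber\\
  &+\int\big[V(\X+\lambda\y)-\nu^2\lambda\,\X\cdot\y\big]|u|^2\,\dd\y\Big\}.
  \label{eq:J}
\end{align}
In particular $J(z,0)=\eta[F-\half\nu^2|\X|^2]$.

\emph{Step 2: elimination of $w$.} We use the Hilbert norm
\begin{equation}
  \|w\|_\eta^2=\|w\|_{H^1}^2+\eta\int|\y|^s|w|^2\,\dd\y .
\end{equation}
From $\eta^{2/s}|\y|^2\le1+\eta|\y|^s$ we get
\begin{equation}
  \|\y w\|_2\le\eta^{-1/s}\|w\|_\eta .
  \label{eq:weight}
\end{equation}
The rotation term in \cref{eq:J} and the quadratic form of $\eta\,\X\cdot\y$ are therefore
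bounded by $C\eta^{1/2-1/s}\|w\|_\eta^2$, which is small because $s>2$. The Hessian of
$\cE_0[u]$ in $w$ is continuous on $H^1$ and obeys \cref{eq:coerc} at $w=0$. The trap obeys
$V(\X+\lambda\y)\ge c|\y|^s-C$. The remaining terms contribute $O(\eta)$ to the Hessian,
because $q$ decays exponentially. So there is $d>0$, independent of $\eta$, such that
\begin{equation}
  \partial_w^2J(z,w)[\xi,\xi]\ge c\|\xi\|_\eta^2
  \label{eq:convex}
\end{equation}
for $z\in Z$, $\|w\|_\eta\le d$, $\xi\in\cN$, and small $\eta$.

Next we check regularity in $z$. Outside a fixed disk, every $z$ derivative of
$V(\X+\lambda\y)$ is bounded by $C|\y|^s$. The fourth derivatives of $V$ are $O(r^{s-4})$ and
$s-4>-2$. Hence, inside the disk, $z\mapsto V(\X+\lambda\,\cdot)$ is $C^4$ with values in
$L^p$ for some $p>1$. Such potentials define bounded forms on $H^1(\R^2)$. Thus $J$ is $C^4$
in $z$ and smooth in $w$. For $|\alpha|\le4$ and in the norm $\|\cdot\|_\eta$,
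\begin{equation}
  \partial_z^\alpha\partial_wJ(z,0)=O(\eta),\qquad
  \partial_z^\alpha\partial_w^kJ=O(1)\quad(k\ge2).
  \label{eq:derivs}
\end{equation}
The first bound holds because the first two terms of \cref{eq:J} are stationary at $w=0$.

By \cref{eq:convex,eq:derivs}, $J(z,\cdot)$ has a unique minimizer $w(z)$ in the ball
$\|w\|_\eta\le d$, and $\|w(z)\|_\eta\le C\eta$. The function
$\eta^{-2}[J(z,\eta v)-J(z,0)]$ has uniformly bounded derivatives on bounded sets of $v$ and a
uniformly positive Hessian in $v$. The implicit function theorem therefore bounds its
minimizer and its minimum in $C^4(Z)$, uniformly in $\eta$. That is,
$\|\partial_z^\alpha w(z)\|_\eta\le C\eta$ for $|\alpha|\le4$, and
\begin{equation}
  J(z,w(z))=\eta\big[F-\half\nu^2|\X|^2+\eta\,S(z)\big],\quad\|S\|_{C^4}\le C .
  \label{eq:red}
\end{equation}

\emph{Step 3: one variable.} Rotating $\X$ and $w$ together preserves $J$ and $\cN$, so $S$
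depends on $\X$ only through $t$. For an even function $f(x)$ and $t=x^2$,
\begin{equation}
  \frac{\dd f}{\dd t}=\half\int_0^1f''(\zeta x)\,\dd\zeta ,
\end{equation}
which is again even. Applying this twice shows that $S$ is bounded in $C^2$ as a function of
$(t,\lambda,\nu)$, up to and including $t=0$. Choose $\Lambda$ so that the minimizer of
$F(\cdot,t)$ is interior for all $t\le T$. The bracket in \cref{eq:red} is then uniformly
convex in $\lambda$, and its minimizer $\lambda(t,\nu)$ lies within $O(\eta)$ of that of $F$.
Define $\cG$ as the minimum of the bracket, and $\phi_{t,\nu}$ as the corresponding state
with $\X=(\sqrt t,0)$. The first derivatives of $\cG$ are those of the bracket at
$\lambda(t,\nu)$, and its Hessian is the Schur complement of the $\lambda\lambda$ entry.
This proves (i).

\emph{Step 4: no other ground states.} Let $\phi_n$ be ground states with $\eta_n\to0$ and
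$\nu_n\le\bar\nu$. The trial state $q$ gives $\cE[\phi_n]\le\eta_nG(0)$. Since
$V-\half\nu^2r^2\ge\half V-C$, \cref{eq:mag} implies
\begin{equation}
  K+\avg V\le C_1,\qquad 0\le K-g_*\|\phi_n\|_4^4\le C_1\eta_n ,
\end{equation}
with $C_1$ depending only on $s$ and $\bar\nu$. Hence $\|\mathbf A\phi_n\|_2\to0$ and
$\cE_0[\phi_n]\to0$. The bound on $\avg V$ makes a subsequence converge in $L^2\cap L^4$, and
weakly in $H^1$. By (F1) the convergence is strong in $H^1$, and the limit is a translated
and dilated copy of $q$ times a phase. Its parameters satisfy $\lambda^{-2}+U\le C_1$, so
they lie strictly within the bounds defining $Z$ once $T$ and $\Lambda$ are large.

Consider the four functions $\mathrm{Re}\avg{e^{i\chi}\cT_z\xi,\phi_n}$ of
$(\chi,\X,\lambda)$, with $\xi=iq,\partial_1q,\partial_2q,\tilde q$ and $\nu=\nu_n$. They
converge locally in $C^1$. Their limit vanishes at the limiting parameters, and its Jacobian
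there is invertible because the functions \cref{eq:modes} are orthogonal. So they have a
zero that converges to those parameters. At this zero,
$u_n=e^{-i\chi}\cT_z^{-1}\phi_n$ tends to $q$ in $H^1$ and has the form \cref{eq:chart}. The
bound on $\avg V$ gives $\|w_n\|_\eta\to0$.

Thus, for small $\eta$, every ground state is of the form \cref{eq:chart} up to phase, with
$z\in Z$ and $\|w\|_\eta\le d$. It must minimize $J$ over $w$, $\lambda$, and $t$.
Conversely, every such minimizer has the ground-state energy. This proves (ii).

\emph{Step 5: the centered state and the observables.} At $\X=0$ uniqueness makes
$w_0=w(\mathbf 0,\lambda,\nu)$ radial. For radial $w$ and $\X=0$, \cref{eq:J} does not depend
on $\nu$, so neither does $\phi_{0,\nu}$. At $\nu=0$ complex conjugation preserves $J$, so
this state is real. Also $\partial_t\cG(t,0)=G'+O(\eta)>0$ by Proposition~2. Hence it is the
ground state at rest, which proves (iii).

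At fixed $\lambda$ and $\nu$, Step~2 gives $\|w(z)-w_0\|_\eta\le C\eta|\X|$. Both
$\mathbf P$ and $\mathbf Y$ vanish for radial $u$, and $\|\y u\|_2$ is bounded by
\cref{eq:weight}. Hence $\mathbf P,\mathbf Y=O(\eta|\X|)$. Likewise
$\avg{w,\Lz w}=\avg{w-w_0,\Lz(w-w_0)}=O(\eta t)$. Now (iv) follows from
$\avg\x=\X+\lambda\mathbf Y$ and \cref{eq:L}. $\square$

\subsection{The dipole frequency}

\emph{Proposition 5.} For small $\eta$ the operators $L_\pm^{(1)}$ are positive, and for
$\nu\le\bar\nu$,
\begin{equation}
  \Omega\le\omega_1\quad\Longleftrightarrow\quad\partial_t\cG(0,\nu)\ge0 .
  \label{eq:dipole}
\end{equation}
The form \cref{eq:hess} is positive for all $m\ge2$ and $\nu\le\bar\nu$.

\emph{Proof.} Differentiate the map $(\chi,\X,\lambda,w)\mapsto e^{i\chi}\cT_zu$ at the point
that represents $\psi_0$. The variations of $w$ span a subspace of codimension four in the
tangent space of the unit sphere. The variations of $(\chi,\X,\lambda)$ complete it, because
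the Jacobian of Step~4 is invertible. The derivative is therefore a bijection onto the
tangent space. It commutes with rotations, so it preserves angular sectors: $\chi$ and
$\lambda$ belong to $m=0$, and $\X$ belongs to $m=1$.

By elliptic regularity $\psi_0$ is $C^3$ and decays exponentially with its derivatives. The
chain rule thus applies to second order for smooth, rapidly decaying variations of $w$, and
these are dense. As $\psi_0$ is a constrained critical point, the Hessian of $J$ is the
second variation of $\cE$ transported by this bijection.

In a sector $m\ge2$ only $w$ varies, and \cref{eq:convex} gives positivity. In the sector
$m=1$ the Hessian is positive in $w$. Minimizing it over the variation of $w$, at a given
variation $\X'$ of the center, leaves the $\X$ Hessian of \cref{eq:red}, namely
$2\eta\,\partial_t\cG(0,\nu)|\X'|^2$. At $\nu=0$ this is positive, so $L_\pm^{(1)}>0$. For
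general $\nu$ it gives \cref{eq:dipole}. $\square$

\subsection{Fast rotation}
The symmetry is not restored by a vortex state beyond the range of Proposition~4.

\emph{Proposition 6.} There are $\nu_0$ and $\eta_0$ such that no ground state has a radial
density if $\nu\ge\nu_0$ and $\eta\le\eta_0$.

\emph{Proof.} Otherwise there are ground states $\phi$ with radial $|\phi|$ along a sequence
$\eta\to0$, $\nu\to\infty$. The potential $V-\half\nu^2r^2$ is minimal at
$r_0=\nu^{2/(s-2)}$; let $W\ge0$ be its excess over the minimum. Take the trial state
$\cT_zq$ with $|\X|=r_0$ and $\lambda=\nu^{-1/2}$. Taylor's formula gives
$U\le V(r_0)+C(\lambda^2r_0^{s-2}+\lambda^s)\le V(r_0)+C\nu$. Comparison with \cref{eq:mag}
yields
\begin{equation}
  \avg W\le C\nu,\qquad K-g_*\|\phi\|_4^4\le C\eta\nu ,
  \label{eq:fast}
\end{equation}
with $C$ independent of $\nu$. Outside the annulus $r_0/2<r<2r_0$ we have $W\ge cr_0^s$, and
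$r_0^s/\nu\to\infty$. So the mass in this annulus tends to $1$.

On the other hand, $K\ge2\sqrt\eta\,\nu$ by (F4), so \cref{eq:fast} gives
\begin{equation}
  g_*\|\phi\|_4^4\ge(1-C\sqrt\eta)K\ge(1-C\sqrt\eta)\|\nabla|\phi|\|_2^2 .
\end{equation}
Dilate $|\phi|$ at fixed mass so that its gradient has norm $1$. By (F3) a subsequence
converges in $L^4$, and weakly in $H^1$, to a radial $f\ge0$ with $g_*\|f\|_4^4=1$. By (F1),
$1\le\|\nabla f\|_2\|f\|_2$, so the convergence is strong and $f=q$. But the mass of $q$ in an
annulus $a/2<r<2a$ is bounded away from $1$, uniformly in $a$. This is a contradiction.
$\square$

\subsection{Leaving the axis: proof of the theorem}
Proposition~3 is the statement on $s_*$. Choose $\bar\nu>\max\{\nu_0,B\sqrt{2G'(0)}\}$. Since
$G$ grows superlinearly and $G'>0$, we have $\kappa_s>0$, and we can take $T$ so large that
the infimum in \cref{eq:kappa} is unchanged on $(0,T]$. We write $\nu_1$ and $\nu_c$ for
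$\omega_1$ and $\Omega_c$ in the units of \cref{eq:nu}.

\emph{The threshold.} The ground-state energy is concave in $\Omega$, is at most $E[\psi_0]$,
and equals $E[\psi_0]$ at $\Omega=0$. Hence $\psi_0$ is a ground state exactly on a closed
interval, whose end defines $\Omega_c$. By Proposition~4, for $\nu\le\bar\nu$ this happens if
and only if
\begin{equation}
  \frac{\cG(t,\nu)-\cG(0,\nu)}t=\frac{G(t)-G(0)}t-\frac{\nu^2}2+O(\eta)
\end{equation}
is nonnegative on $(0,T]$. The error is uniform in $t$ by \cref{eq:C2}. Thus
$\nu_c^2=2\kappa_sG'(0)+O(\eta)$. Letting $t\to0$ and using \cref{eq:dipole} gives
$\nu_c\le\nu_1$ and $\nu_1^2=2G'(0)+O(\eta)$. With \cref{eq:G2} this proves (ii).

Let $\psi$ be a ground state at some $\Omega<\Omega_c$. If $\avg{\Lz}>0$, its energy at
$\Omega_c$ would lie below $E[\psi_0]$, which is impossible. So $\avg{\Lz}\le0$, and $\psi$ is
also a ground state at $\Omega=0$. Hence it is $\psi_0$ up to phase. For
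$\nu_c<\nu\le\bar\nu$ every minimizing $t$ is positive, so $\rcm>0$. Proposition~6 covers
$\nu>\bar\nu$. This proves (i). Statement (v) follows from Proposition~4(iv), because
$\nu\ge\nu_c$ is bounded away from zero.

\emph{The case $s<s_*$.} By \cref{eq:dich,eq:C2}, $\partial_t^2\cG\ge c$ on the whole
rectangle. The minimizer $t(\nu)$ is therefore unique and continuous. It vanishes if and
only if $\partial_t\cG(0,\nu)\ge0$, so $\Omega_c=\omega_1$ by \cref{eq:dipole}. For
$\nu>\nu_1$ it is interior by Step~4 and solves
$\partial_t\cG(t,\nu)=0=\partial_t\cG(0,\nu_1)$. Integrating
$\partial_t^2\cG=G''+O(\eta)$ and $\partial_\nu\partial_t\cG=-\nu+O(\eta)$ gives
\begin{equation}
  G'(t)-G'(0)=\half(\nu^2-\nu_1^2)[1+O(\eta)].
\end{equation}
Together with $\rcm^2=\ell_*^2t[1+O(\eta)]$ this yields \cref{eq:sqrt} and proves (iii).

\emph{The case $s>s_*$.} Now $G''(0)<0$, so $\kappa_s<1$, and $\Omega_c<\omega_1$ for small
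$\delta$. By \cref{eq:C2} there is $t_1>0$, independent of $\eta$, such that
$\partial_t^2\cG<0$ on $[0,t_1]$. No minimizer lies in $(0,t_1)$, which gives
$\rcm\ge c\,\ell_*$. As $\nu\downarrow\nu_c$ the minimizers accumulate at a minimizer
$t\ge t_1$ of $\cG(\cdot,\nu_c)$, which coexists with $t=0$.

For $\nu_c<\nu<\nu_1$ we have $\partial_t\cG(0,\nu)>0$, because
$\partial_\nu\partial_t\cG<0$ there. So $t=0$ is a local minimum. The coordinates
\cref{eq:chart} cover a neighborhood of $\psi_0$ up to phase, as in Step~4, so $\psi_0$ is a
local minimizer.

Finally, take $\lambda=\half$ and $|\X|=\half m_s^{1/s}$. Minkowski's inequality gives
$U\le m_s/s$, so $G(t)-G(0)\le\frac32m_s$ and
\begin{equation}
  \kappa_s\le\frac{24}{s}\,\frac{m_s}{m_{s-2}}\,m_s^{-2/s}.
\end{equation}
By \cref{eq:rec,eq:epsbar}, $m_s/m_{s-2}\le s^2/2$. The bound $Q\ge ce^{-2r}$ gives
$m_s^{1/s}\ge cs$ with $c$ independent of $s$. Hence $s\kappa_s$ is bounded, which completes
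(iv). $\square$

\section{Experimental implications and validity}
\label{sec:exp}

The coupling is proportional to the atom number $N$, so $\delta=1-N/N_c$, where $N_c$ is the
number at collapse. For $s<s_*$, a measurement of the dipole frequency in the trap at rest
gives the equilibrium threshold for rotation. On the transition line, \cref{eq:w1} becomes
\begin{equation}
  \delta=m_s\Big(\frac{2\Omega^2}{s\,m_{s-2}}\Big)^{\frac{s+2}{s-2}}[1+O(\delta)],
\end{equation}
the trial law of Ref.~\cite{LeNguyen}, now valid for the ground state and with an error
bound. For the quartic trap, the moments $m_2=1.1875$ and $m_4=4.3398$ tabulated there give
$\delta\simeq0.324\,\Omega^6$ with a correction $O(\Omega^{12})$, and
\begin{equation}
  \rcm^2\simeq\frac{\Omega^2-\omega_1^2}{1-4m_2^2/(3m_4)}\simeq1.76\,(\Omega^2-\omega_1^2).
\end{equation}
At $\Omega=1$ and $\delta=0.3$, Ref.~\cite{LeNguyen} reports $\omega_1=0.9913$ and
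$\rcm=0.177$; this formula gives $0.175$. These published numbers play no part in the proofs.

For $s>s_*$ the dipole frequency marks only the end of metastability. In equilibrium the
displacement jumps by an amount of order $\ell_*$ at $\Omega_c$, and the angular momentum per
atom by an amount of order $\delta^{1/2}$. The metastable interval
$\Omega_c<\Omega<\omega_1$ suggests hysteresis when the rotation is ramped. Effective
exponents above $10$ have been reported for optical boxes~\cite{Gaunt2013}, so traps of the
required steepness exist.

The theorem has four limitations. First, we have not estimated $\delta_0$. In particular, we
do not prove that $\Omega_c=\omega_1$ for all attractive couplings in the quartic trap.
Second, $\delta\to0$ is taken at fixed $s$, so the bound on $s\kappa_s$ is not a statement
about a hard wall. Third, at $s=s_*$ the leading coefficient $G''(0)$ vanishes, and we do not
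determine the order of the transition there. Fourth, the results concern minimizers of the
zero-temperature mean-field energy and do not describe the dynamics that leads to them.

\section{Conclusion}
\label{sec:conclusion}

Near collapse, the ground states of a rotating attractive condensate at the off-axis
transition correspond exactly to the minimizers of one function of the squared displacement.
That function is convex for $2<s<s_*$. The cloud then leaves the axis continuously and
precisely at its dipole frequency, which proves the criterion of Le and Nguyen for global
minimizers and extends it from $s\le4$ to beyond $s=9$. For $s>s_*$ the function is concave
near the origin, and the cloud jumps before any Bogoliubov mode becomes unstable. The
boundary is the unique root of $(s+2)m_sm_{s-4}=2s\,m_{s-2}^2$ and lies between $9$ and
$9.6$. How this boundary moves away from collapse, and how long the centered state survives
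in the metastable interval, remain open.

\appendix

\section{Gaussian calculations}
\label{app:gauss}

Kummer's transformation~\cite{DLMF},
\begin{equation}
  {}_1F_1(-\beta;n;-t)=e^{-t}\,{}_1F_1(n+\beta;n;t),
\end{equation}
shows that $f_{\beta,n}>0$ for $t\ge0$ whenever $n>0$ and $n+\beta>0$. Also
$\partial_tf_{\beta,n}=(\beta/n)f_{\beta-1,n+1}$.

To prove \cref{eq:Hpos} we may set $\tau=1$, by homogeneity. Write $f(t)=f_{\beta,n}(1,t)$,
$h=f'$, and $a=\beta-1>0$. Then $h>0$ and $h'>0$. Kummer's equation and its derivative read
\begin{align}
  th'+(n+t)h&=\beta f,\nonumber\\
  th''+(n+1+t)h'&=ah .
  \label{eq:kummer}
\end{align}
On a function homogeneous of degree $j$ in $(\tau,t)$, the operator $D$ acts as
$j-t\partial_t$. Hence $Df=th'+nh$, and the entries of \cref{eq:H} are
\begin{align}
  H_{11}&=h',\nonumber\\
  H_{12}&=ah-th'=th''+(n+1)h',\nonumber\\
  H_{22}&=(a+2)(th'+nh)-tH_{12}.
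\end{align}
Using $th'+H_{12}=ah$ we find
\begin{align}
  \det H&=(a+2)h'(th'+nh)-ah\,H_{12}\nonumber\\
  &=(2n-a)hh'+t\big[(a+2)h'^2-ahh''\big].
  \label{eq:det}
\end{align}

It remains to see that $h$ is log-concave. By \cref{eq:kummer}, $v=h'/h>0$ satisfies
$t(v'+v^2)+(n+1+t)v=a$. Differentiation gives
\begin{equation}
  tv''+(n+2+t+2tv)\,v'+v^2+v=0 .
\end{equation}
Thus $v'(0)<0$. At a first zero of $v'$ we would have $v''\ge0$, whereas the equation gives
$v''<0$. So $v'<0$ everywhere, i.e., $hh''<h'^2$. Then \cref{eq:det} gives
\begin{equation}
  \det H\ge(2n+1-\beta)\,hh'+2t\,h'^2 .
\end{equation}
Since $H_{11}>0$, this proves \cref{eq:Hpos} and its strict form.

\section{Location and uniqueness of the tricritical exponent}
\label{app:moments}

The bound $\bar\eps_k$ of \cref{eq:epsbar} decreases with $k$. The function $R_0$ decreases
with $s$, because
\begin{equation}
  -\frac{R_0'}{R_0}=\frac4{s(s-2)}+\frac1{(s-1)(s-2)}+\frac1{(s+1)(s+2)}.
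  \label{eq:dR0}
\end{equation}

\emph{The range $6\le s\le9$.} Put $k=s-2\in[4,7]$. By \cref{eq:R0} it suffices to show
$R_0-1>\bar\eps_k$. After multiplication by $2k^3(k+3)$ this reads
\begin{align}
  &-k^4+3k^3+28k^2+36k+16\nonumber\\
  &\qquad>1.868\,k(3k+2)(k+3)\,2^{-k/2}.
\end{align}
The left side is concave on $[4,7]$ with end values $544$ and $268$, so it is at least $268$.
The right side increases there, since its logarithmic derivative is at least
$\frac17+\frac3{23}+\frac1{10}-\half\ln2>0$. At $k=7$ it equals
$1.868\times1610/(8\sqrt2)<266$. Hence $R>1$.

\emph{The range $s\ge9.6$.} Here
\begin{equation}
  R\le R_0(9.6)\,(1+\bar\eps_{9.6})<0.9880\times1.0113<1 .
\end{equation}

\emph{The range $9\le s\le9.6$.} \Cref{eq:dR0} gives $R_0'/R_0<-0.078$. By \cref{eq:rec},
\begin{equation}
  \frac{\eps_k}{1+\eps_k}=\frac{(3k+2)\,n_k}{4(k+1)\,m_k}.
\end{equation}
Taking the logarithmic derivative, with primes denoting $\dd/\dd k$, gives
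\begin{equation}
  [\ln(1+\eps_k)]'=\eps_k\Big[\frac1{(k+1)(3k+2)}+\frac{n_k'}{n_k}-\frac{m_k'}{m_k}\Big].
  \label{eq:deps}
\end{equation}
The ratios $n_k'/n_k$ and $m_k'/m_k$ are the means of $\ln r$ for the weights $r^kQ^4$ and
$r^kQ^2$. Since $Q$ decreases, the first does not exceed the second. At $k=s$ we have
$\eps_k\le\bar\eps_9<0.015$, so \cref{eq:deps} is less than $0.015/290<0.001$.

At $k=s-2\in[7,7.6]$ we need a lower bound. There $\eps_k\le\bar\eps_7<0.039$. Convexity of
$\ln m_k$ and \cref{eq:rec} give
\begin{equation}
  \frac{m_k'}{m_k}\le\half\ln\frac{m_{k+2}}{m_k}
  \le\half\ln\frac{9.6^3\times1.015}{42.4}<1.53 .
\end{equation}
Moreover, $r^k\ln r\ge-1/(ek)$ and $n_0=2$ imply $n_k'\ge-2/(ek)$. \Cref{eq:rec} gives
$m_4>\frac{64}{20}\cdot\frac8{12}>1$, so $m_{k-2}>1$ by Jensen's inequality. Therefore
\begin{equation}
  -\eps_k\frac{n_k'}{n_k}\le\frac{3k+2}{k^3}\,\frac2{ek}<0.008 .
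\end{equation}
Inserting these bounds in \cref{eq:R0} yields
\begin{equation}
  \frac{R'}R<-0.078+0.001+0.039\times1.53+0.008<0 .
\end{equation}

\section*{Data availability}
No data or code were produced for this work.

\begin{thebibliography}{99}

\bibitem{Bretin2004} V. Bretin, S. Stock, Y. Seurin, and J. Dalibard, Phys. Rev. Lett.
\textbf{92}, 050403 (2004).

\bibitem{Gaunt2013} A. L. Gaunt, T. F. Schmidutz, I. Gotlibovych, R. P. Smith, and
Z. Hadzibabic, Phys. Rev. Lett. \textbf{110}, 200406 (2013).

\bibitem{Navon2021} N. Navon, R. P. Smith, and Z. Hadzibabic, Nat. Phys. \textbf{17}, 1334
(2021).

\bibitem{Bakkali2021} B. Bakkali-Hassani \emph{et al.}, Phys. Rev. Lett. \textbf{127},
023603 (2021).

\bibitem{ChenHung2021} C.-A. Chen and C.-L. Hung, Phys. Rev. Lett. \textbf{127}, 023604
(2021).

\bibitem{Wilkin1998} N. K. Wilkin, J. M. F. Gunn, and R. A. Smith, Phys. Rev. Lett.
\textbf{80}, 2265 (1998).

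\bibitem{Lundh2004} E. Lundh, A. Collin, and K.-A. Suominen, Rotational states of Bose gases
with attractive interactions in anharmonic traps, Phys. Rev. Lett. \textbf{92}, 070401
(2004).

\bibitem{Kavoulakis2004} G. M. Kavoulakis, A. D. Jackson, and G. Baym, Rotating
Bose--Einstein condensates with attractive interactions, Phys. Rev. A \textbf{70}, 043603
(2004).

\bibitem{Collin2006} A. Collin, Collective modes and the broken symmetry of a rotating
attractive Bose gas in an anharmonic trap, Phys. Rev. A \textbf{73}, 013611 (2006).

\bibitem{Perrin2026} H. Perrin and G. M. Kavoulakis, Phases of a rotating Bose--Einstein
condensate trapped in a hard-wall potential, arXiv:2610.18527.

\bibitem{GuoSeiringer2014} Y. Guo and R. Seiringer, Lett. Math. Phys. \textbf{104}, 141
(2014).

\bibitem{GuoLinWei2017} Y. Guo, C. Lin, and J. Wei, SIAM J. Math. Anal. \textbf{49}, 3671
(2017).

\bibitem{LNR2018} M. Lewin, P. T. Nam, and N. Rougerie, Blow-up profile of rotating 2D
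focusing Bose gases, in \emph{Macroscopic Limits of Quantum Systems} (Springer, Cham, 2018).

\bibitem{GuoLuoYang2020} Y. Guo, Y. Luo, and W. Yang, Arch. Ration. Mech. Anal.
\textbf{238}, 1231 (2020).

\bibitem{GuoLuoPeng} Y. Guo, Y. Luo, and S. Peng, Existence and asymptotic behavior of ground
states for rotating Bose--Einstein condensates, arXiv:2106.14369.

\bibitem{GuoLiLuo} Y. Guo, Y. Li, and Y. Luo, Ground states of attractive Bose gases in
rotating anharmonic traps, arXiv:2210.08512.

\bibitem{CorreggiGuoLuo} M. Correggi, Y. Guo, and Y. Luo, From giant vortex states to bright
solitons in rapidly rotating Bose--Einstein condensates with attractive interactions,
arXiv:2611.27928.

\bibitem{LeNguyen} B.-D. Le and D.-T. Nguyen, Rotating two-dimensional Bose--Einstein
condensates in power-law traps: collapse, Thomas--Fermi scaling, and the inverse-square
endpoint, arXiv:2611.04849.

\bibitem{FloerWeinstein} A. Floer and A. Weinstein, J. Funct. Anal. \textbf{69}, 397 (1986).

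\bibitem{Kwong1989} M. K. Kwong, Arch. Ration. Mech. Anal. \textbf{105}, 243 (1989).

\bibitem{Weinstein1983} M. I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983).

\bibitem{Weinstein1985} M. I. Weinstein, SIAM J. Math. Anal. \textbf{16}, 472 (1985).

\bibitem{Strauss1977} W. A. Strauss, Commun. Math. Phys. \textbf{55}, 149 (1977).

\bibitem{LiebLoss} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (American Mathematical
Society, Providence, 2001), Theorem 7.21.

\bibitem{Schilling} R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, \emph{Bernstein
Functions}, 2nd ed. (De Gruyter, Berlin, 2012), Chap.~1.

\bibitem{Petviashvili} V. I. Petviashvili, Sov. J. Plasma Phys. \textbf{2}, 257 (1976).

\bibitem{DLMF} \emph{NIST Handbook of Mathematical Functions}, edited by F. W. J. Olver
\emph{et al.} (Cambridge University Press, Cambridge, 2010), Chap.~13.

\end{thebibliography}

\end{document}
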